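\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\lb}{\label}
\newcommand{\als}{\alpha_s}
\newcommand{\ab}{\bar\alpha}
\newcommand{\cH}{\mathcal H}
\newcommand{\vr}{\mathbf r}
\newcommand{\vx}{\mathbf x}
\newcommand{\vk}{\mathbf k}
\newcommand{\vn}{\mathbf n}
\newcommand{\ks}{|s\ran}
\newcommand{\bs}{\lan s|}

\title{\bf Interference terms in the short distance quark-antiquark potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The interference of valence and background gluon fields in the static
quark-antiquark potential is calculated through third order in the
separation $r$. The colour dipole coupling, which multiplies the leading
nonperturbative term, is obtained at order $\als^2$. The cubic term is
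found to be $-\frac{11}{576}\als r^3\lan g^2F^2\ran$. The dipole coupling
is shown to run, which adds a term to the published N$^3$LL potential.
All logarithms of order $\als^6$ in the quenched potential are derived,
as well as the gluon condensate term at next-to-next-to-leading order.
\end{abstract}

1. The static quark-antiquark potential $V(r)$ was measured in quenched
lattice QCD down to a few hundredths of a fermi \cite{Bali}. Badalian and
Kuzmenko \cite{BK} described these data in the background perturbation
theory, where the potential is a sum of perturbative, nonperturbative and
interference terms. For the last one they used the estimate
$V_{\rm int}\simeq\sigma r$ of Simonov \cite{Sim}. It comes from a single
term in the expansion of the valence gluon propagator, with the induced
gluon mass treated as a constant.

A systematic description of this region is given by the multipole
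expansion, see \cite{VL}, \cite{Bal}, \cite{pNRQCD}, \cite{ST} and
references therein. It contains no linear term, and lattice data are
reproduced without one when renormalons are subtracted \cite{ren}. The
perturbative potential is known to three loops \cite{3loop}. The first
background correction is quadratic in $r$ and is proportional to the square
of the singlet-octet dipole coupling $V_A$. This correction also generates
logarithms of $\als$ \cite{ADM}. They were calculated through order
$\als^5$ \cite{BGSV1} and resummed in the N$^2$LL \cite{PS} and N$^3$LL
\cite{BGSV2} approximations, the latter with a scale independent $V_A$.
The coupling itself is known only as $V_A=1+O(\als^2)$ \cite{BGSV1},
\cite{ST}. To our knowledge the next term of the multipole expansion,
which is cubic in $r$, has not been calculated.

In this paper we calculate both the $\als^2$ term of $V_A$ and the cubic
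term. The results are Eqs.~\rf{VA}--\rf{Vint}. After comparing them with
independent calculations we derive their consequences for the potential,
Eqs.~\rf{N3LL}, \rf{logs} and \rf{cond}. We work in pure $SU(N)$ gauge
theory and use the standard factorization of scales \cite{pNRQCD}, with no
model for the vacuum. No new fit to lattice data is made.

\medskip
2. We write the gluon field as $A_\mu=B_\mu+a_\mu$. The valence field
$a_\mu$ carries momenta of order $1/r$, and the background $B_\mu$ carries
all softer ones, perturbative or not. To separate them, valence graphs are
expanded in the background momenta and integrated in $d=3-2\epsilon$ space
dimensions, so that scaleless integrals vanish \cite{BS}. The background
may be taken to obey the Yang--Mills equations, since operators
proportional to them do not shift energy levels.

For colour vectors we put $u\cdot v=u^av^a$ and
$(u\wedge v)^a=f^{abc}u^bv^c$. The background chromoelectric and
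chromomagnetic fields are $E_i$ and $H_i$, and
\be
\begin{gathered}
D_i=\partial_i+gB_i\wedge,\qquad D_0=\partial_t-gB_0\wedge,\\
E_i=-\partial_tB_i-D_iB_0,\qquad [D_0,D_i]=-gE_i\wedge .
\end{gathered}
\lb{conv}
\ee
The quark and antiquark are at $\vx_{1,2}=\pm\vr/2$ and have colour
generators $T_{1,2}$. We denote $\vn=\vr/r$, $E_n=n_iE_i$, $H_n=n_iH_i$,
$Q=T_1+T_2$ and $X=T_1\wedge T_2$. The singlet state obeys $Q\ks=0$,
whence
\be
\bs T_1^aT_1^b\ks=-\bs T_1^aT_2^b\ks=\frac{\delta^{ab}}{2N},\qquad
X\ks=-\frac{iN}{2}\,T_1\ks .
\lb{colour}
\ee

Integration over $a_\mu$ gives a Hamiltonian $\cH$ for the colour state of
the pair. In zero background it consists of the singlet and octet
potentials $V_s$ and $V_o$, with
\be
\Delta\equiv V_o-V_s=\frac{N\als}{2r}\,[1+O(\als)].
\ee
We use the gauge $x_iB_i=0$, $B_0(t,\mathbf 0)=0$, in which the straight
string between the charges equals unity. At order $\als^0$ the background
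acts on the singlet as
\be
g\,[B_0(\vx_1)-B_0(\vx_2)]\cdot T_1\ks
=-gr\int_{-1/2}^{1/2}du\,E_n(u\vr)\cdot T_1\ks .
\lb{tree}
\ee

In general, a background operator of dimension $p+1$ enters $\cH$ with the
factor $r^p$. Rotational invariance, parity and the field equations leave
only $E_n$ for $p=1$, and only $n_iD_iE_n$ and $D_0E_n$ for $p=2$. These
operators are colour octets and have no singlet expectation value. The
operator $D_0E_n$ will be removed by a unitary transformation, while the
higher multipoles in \rf{tree} are kept as they stand. In this basis we
define $V_A$ and the singlet operator $U$, which has $p=3$, by
\be
\cH\ks=\left(V_s+U-V_A\,grE_n\cdot T_1+\dots\right)\ks .
\lb{def}
\ee

At order $r^3$ the energy could also receive contributions from three
dipole vertices, or from a dipole and a quadrupole vertex. In both cases
$n_in_jn_k$ is contracted with a rotationally invariant tensor, which gives
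zero. Perturbation theory in the multipoles therefore yields
\be
V(r)=V_s+\frac{V_A^2r^2}{2N}\int_0^\infty dt\,e^{-\Delta t}\,\Pi(t)
+\lan U\ran+O(r^4),
\lb{V}
\ee
\be
\Pi(t)=-\lan gE_n(t)\cdot\Phi(t,0)\,gE_n(0)\ran .
\ee
Here $t$ is the Euclidean time, $\Phi$ is the adjoint parallel transporter,
and $O(r^4)$ means the fourth order of the multipole expansion. The second
term of \rf{V} is that of \cite{Bal}, \cite{pNRQCD}. At $\Delta=0$ and
$V_A=1$ it becomes the quadratic nonperturbative potential used in
\cite{BK}. Eq.~\rf{V} requires $\als\ll1$ and $r\ll T_g$, where $T_g$ is
the background correlation length, but $\Delta T_g$ is arbitrary. The
interference which remains to be found is contained in $V_A$ and $U$.

\medskip
3. We take the valence field in the background Coulomb gauge, $D_ia_i=0$.
The total electric field is $E_i-D_0a_i-D_ia_0-g\,a_i\wedge a_0$. In its
square we integrate $D_0a_i\cdot D_ia_0$ by parts. By \rf{conv} and the
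gauge condition this product equals $-gE_i\cdot(a_i\wedge a_0)$. The
Lagrangian becomes
\be
\mathcal L=\tfrac12(D_ia_0)^2-g\,a_0\cdot\rho+a_i\cdot j_i
+\tfrac12(\partial_ta_i)^2-\tfrac12(\partial_ka_i)^2+\dots,
\lb{L}
\ee
\be
j_i=g\,a_0\wedge(D_ia_0-2E_i),\qquad
\rho=\sum_{\nu=1,2}T_\nu\,\delta(\vx-\vx_\nu).
\ee
The dots stand for ghost terms and for interactions with at least two
fields $a_i$.

The evolution operator of the charges is the time-ordered exponential of
the sum of connected valence graphs. Three observations select the graphs
we need.

(a) A graph with $m$ ends on the quark lines and $\ell$ loops is of order
$\als^{m+\ell-1}$, if $gE$ and $gH$ are counted as of order one. A graph
which touches only one line is scaleless.

(b) A covariant time derivative, acting on a charge or on the field in a
singlet-octet vertex, brings the factor $r\Delta=O(\als)$.

(c) The action is invariant under the reflection $t\to-t$, $A_0\to-A_0$,
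$\rho\to-\rho$, which changes the sign of $E_i$. Hence $m$, plus the number
of fields $E$, plus the number of time derivatives, is even.

By (c), graphs with $m=2$ cannot produce $E_n$ without a time derivative.
By (a) and (b), their loop corrections then enter $V_A$ only at order
$\als^3$. So $V_A$ at order $\als^2$ and $U$ at order $\als$ are determined
by tree graphs with $m=2$ and $m=3$.

Let $G_p(\vx)$ be the Fourier transform of $q^{-2p}$, and let
$G^T_{p,ij}=\delta_{ij}G_p+\partial_i\partial_jG_{p+1}$ be its transverse
projection. At $d=3$,
\be
G_1=\frac1{4\pi x},\quad G_2=-\frac{x}{8\pi},\quad
G_3=\frac{x^3}{96\pi},\quad G_4=-\frac{x^5}{2880\pi}.
\lb{G}
\ee
In lowest order $a_0=g(T_1\phi_1+T_2\phi_2)$ with
$\phi_\nu=G_1(\vx-\vx_\nu)$. The current is then
\be
j_i=g^3Xw_i-2g^2\sum_\nu(T_\nu\wedge E_i)\,\phi_\nu,\qquad
w_i=\phi_1\partial_i\phi_2-\phi_2\partial_i\phi_1 .
\lb{j}
\ee
The required graphs are contained in
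\be
\begin{split}
\delta\cH={}&g^2\,T_1\cdot\lan\vx_1|(-D_i^2)^{-1}|\vx_2\ran\,T_2\\
&-\frac12\int d^dx\,d^dy\;j_i(\vx)\cdot G^T_{1,ij}(\vx-\mathbf y)\,
j_j(\mathbf y).
\end{split}
\lb{H}
\ee
No other tree graph contributes. There is no vertex with three fields
$a_0$, and a vertex with two fields $a_i$ needs more ends or more factors
of $E$. The first term of \rf{H} is instantaneous. In the second term the
two currents are joined by a propagator which is even in time. Their
time-ordered product therefore reduces to the symmetrized one, as written.

Consider the first term of \rf{H}. Its part linear in the background is
$-g^3X\cdot\int d^dx\,B_iw_i$. For a transverse plane wave
$B_i=e_i\exp(i\vk\vx)$ we combine the two Coulomb propagators with a
Feynman parameter and expand in $k$,
\be
\begin{split}
\int d^3x\,e^{i\vk\vx}e_iw_i
&=2e_i\int_0^1du\,e^{i\vk(\vx_1-u\vr)}
\left[\partial_iG_2(\vr)-2u(1-u)k^2\partial_iG_3(\vr)+\dots\right]\\
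&=-\frac{e_in_i}{4\pi}\int_0^1du\,e^{i\vk(\vx_1-u\vr)}
\left[1+\tfrac12u(1-u)k^2r^2+\dots\right].
\end{split}
\lb{lin}
\ee
The unity in the last bracket is the first-order term of the straight
string in $(\als/r)\,T_1\cdot\Phi(\vx_1,\vx_2)T_2$, and is absent in the
gauge of Eq.~\rf{tree}. The next term is gauge covariant, because
$k^2B_i=({\rm rot}\,H)_i=\partial_tE_i$. It gives
\be
\delta\cH_1=\dot W,\qquad W=\frac{\als r^2}{12}\,X\cdot gE_n ,
\lb{W}
\ee
where the dot acts on the field only.

At second order in the background the singlet projection is a trace over
adjoint indices. It is a quadratic form in $H_i$, so a constant field of
fixed colour direction determines it. Let $b_i$ be an eigenvalue of $gH_i$
in the adjoint representation. Apart from the string, the heat kernel of
$-D_i^2$ is the Landau one,
\be
\frac{1}{(4\pi\tau)^{3/2}}\,\frac{b\tau}{\sinh b\tau}\,
\exp\left(-\frac{r_\parallel^2}{4\tau}-\frac{b\,r_\perp^2}{4}\coth b\tau\right),
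\ee
where the components of $\vr$ refer to the direction of $b_i$. This equals
the free kernel times $1-b^2\tau^2/6-b^2r_\perp^2\tau/12+\dots$.
Integration over $\tau$ gives the following correction to the propagator,
\be
-\frac{b^2}{3}\,G_3-\frac{b^2r_\perp^2}{12}\,G_2
=\frac{r^3}{288\pi}\left[2b^2-3(b_in_i)^2\right].
\ee
The sum of $b_ib_j$ over eigenvalues is $Ng^2H_i\cdot H_j$. Using
\rf{colour} we obtain
\be
U_H=-\frac{\als r^3}{144}\,g^2\left(2H^2-3H_n^2\right).
\lb{UH}
\ee

Now take the second term of \rf{H}. Its part quadratic in $E$ is
$-4g^4(T_1\wedge E_i)\cdot(T_2\wedge E_j)\,G^T_{3,ij}(\vr)$. From \rf{G}
one has $G^T_{3,ij}=r^3(5\delta_{ij}-3n_in_j)/576\pi$, and the singlet
projection is
\be
U_E=2g^4E_i\cdot E_j\,G^T_{3,ij}
=\frac{\als r^3}{72}\,g^2\left(5E^2-3E_n^2\right).
\lb{UE}
\ee

The part independent of $E$ belongs to $V_s$ and $V_o$. There remains the
product of the two different terms of \rf{j},
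\be
\delta\cH_2=g^5I\,rE_n^c\,f^{abc}\{X^a,Q^b\},\qquad
I\,r_j=\int d^dx\,w_i(\vx)\,G^T_{2,ij}(\vx-\vx_1).
\lb{H2}
\ee
We have used the fact that the integral with $\vx_2$ in place of $\vx_1$
has the same value. Indeed, the interchange of the charges reverses the
signs of both $w_i$ and $\vr$.

This integral must be calculated in $d$ dimensions. We have
$G_1=c\,x^{2-d}$ with $c=\Gamma(d/2-1)/4\pi^{d/2}$. Solving
$-\nabla^2G_{p+1}=G_p$ twice, we find
\be
G^T_{2,ij}=\frac{c\,x^{4-d}}{8(4-d)}
\left[(4-d)\frac{x_ix_j}{x^2}-3\delta_{ij}\right].
\ee
This kernel is transverse, so $w_i$ may be replaced by
$-2\phi_2\partial_i\phi_1$. With the origin moved to $\vx_1$,
\be
I\,r_j=-\frac{c^2(d-1)(d-2)}{4(4-d)}\int d^dx\,G_1(\vx+\vr)\,x^{4-2d}x_j .
\lb{Iint}
\ee
After the angular integration the integral converges for $3<d<4$. It
solves a Poisson equation, and is found from
$\nabla^2(x^qx_j)=q(q+d)x^{q-2}x_j$ with $q=6-2d$. The result is
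\be
I=-\frac{(d-1)(d-2)}{8(3-d)(4-d)(6-d)}\,\left(c\,r^{3-d}\right)^2 .
\lb{I}
\ee
In the $\overline{\rm MS}$ scheme
$g^2c\,r^{3-d}=\als[1+2\epsilon L_r+O(\epsilon^2)]$, where
$L_r=\ln(\mu re^{\gamma_E})$. Therefore
\be
g^4I=-\als^2\left(\frac1{24\epsilon}+\frac{L_r}{6}-\frac{17}{72}\right).
\ee
The colour factor in \rf{H2} follows from $Q\ks=0$,
$[Q^b,X^a]=if^{bae}X^e$ and \rf{colour},
\be
f^{abc}\{X^a,Q^b\}\ks=-iNX^c\ks=-\frac{N^2}{2}\,T_1^c\ks .
\ee
Comparing with \rf{def}, we see that $\delta\cH_2$ adds to $V_A$ the
quantity
\be
\frac{N^2}{2}\,g^4I
=-N^2\als^2\left(\frac1{48\epsilon}+\frac{L_r}{12}-\frac{17}{144}\right).
\lb{VA1}
\ee
The pole is infrared. It is absorbed by the renormalization of the dipole
operator.

\medskip
4. It remains to remove the time derivative \rf{W}. Multiplying the colour
state by $e^{iW}$, we replace $\cH$ by $\cH-\dot W+i[W,\cH]$, up to terms
of higher order. By \rf{colour},
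\be
W\ks=-\frac{i}{12}\,r^2\Delta\;grE_n\cdot T_1\ks .
\ee
The commutator of $W$ with the potentials gives $-i\Delta W\ks$. This adds
to $V_A$ the quantity
\be
\frac{r^2\Delta^2}{12}=\frac{N^2\als^2}{48}.
\lb{VA2}
\ee
The commutator with the dipole vertex has the singlet expectation value
\be
U_W=-2\,{\rm Im}\,\bs W\,(-grE_n\cdot T_1)\ks
=\frac{r^4\Delta}{12N}\,g^2E_n^2=\frac{\als r^3}{24}\,g^2E_n^2 .
\lb{UW}
\ee

Adding \rf{VA1} and \rf{VA2} and subtracting the pole, we arrive at the
$\overline{\rm MS}$ dipole coupling,
\be
V_A(r,\mu)=1-\frac{N^2\als^2}{12}
\left[\ln(\mu re^{\gamma_E})-\frac53\right]+O(\als^3).
\lb{VA}
\ee
The sum of \rf{UH}, \rf{UE} and \rf{UW} is
\be
U=\als r^3g^2\left(\frac{5}{72}E^2-\frac1{72}H^2+\frac1{48}H_n^2\right)
+O(\als^2).
\lb{U}
\ee
In the vacuum, Lorentz invariance gives
$\lan H_i\cdot H_j\ran=-\lan E_i\cdot E_j\ran=\delta_{ij}\lan F^2\ran/12$,
where $F^2=F^a_{\mu\nu}F^{a\mu\nu}$. The cubic term of the potential is
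thus
\be
\lan U\ran=-\frac{11}{576}\,\als r^3\lan g^2F^2\ran
=-\frac{11\pi^2}{144}\,\als r^3\left\lan\frac{\als}{\pi}F^2\right\ran .
\lb{Vint}
\ee
As in any power expansion, the condensate has to be defined with the same
prescription as the sum of the perturbative series.

Massless quarks do not change \rf{VA}. At this order they enter only the
one-loop graphs with $m=2$, which were excluded in item 3, and the field
equation used in \rf{W}. There they add a separate operator containing the
quark current.

\medskip
5. We now compare these results with independent calculations.

{\it Anomalous dimension.} Eq.~\rf{VA} implies
\be
\mu\frac{dV_A}{d\mu}=-\frac{N^2\als^2}{12}\,V_A .
\lb{RG}
\ee
The product $V_A^2\Pi(t)$ cannot depend on $\mu$ at $t\ne0$. Hence we must
have $d\ln\Pi/d\ln\mu=N^2\als^2/6$, which is $24\pi^2\ab^2$ for $N=3$,
with $\ab=\als/4\pi$. The function $\Pi$ is the correlator
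$\Pi_{\parallel\perp}$ of Braun, Chetyrkin and Kniehl \cite{BCK1},
\cite{BCK2}. Their multiloop calculation gives
$d\ln\Pi/d\ln\mu^2=2\gamma_{\parallel\perp}$ with
$\gamma_{\parallel\perp}=6\pi^2\ab^2+O(\ab^3)$. This agrees with \rf{RG}
in sign and magnitude.

Eq.~\rf{RG} disagrees with Eq.~(19) of \cite{BGSV2}, where this anomalous
dimension is set to zero at order $\als^2$. The reason given there is that
the infrared divergence of the matching graph is linear. The integral
\rf{Iint} also diverges linearly by power counting. Its leading term at
large $x$ is odd in $\vx$ and drops out, but the next term in the expansion
of $G_1(\vx+\vr)$ diverges logarithmically.

{\it Gauge independence.} In the background Feynman gauge, used in
\cite{BK}, \cite{Sim}, the kernels $G^T_{p,ij}$ are replaced by
$\delta_{ij}G_p$. In \rf{I} this changes $(d-1)(d-2)$ into $2(3d-8)$, and
so adds $N^2\als^2/16$ to $V_A$. The Lagrangian also acquires the term
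$-\frac12(D_0a_0)^2$, where by \rf{conv}
\be
D_0a_0=g\sum_\nu\left[\phi_\nu D_0T_\nu
-2g\,(E_i\wedge T_\nu)\,\partial_iG_2(\vx-\vx_\nu)\right].
\ee
The part of this term quadratic in $E$ restores $\partial_i\partial_jG_4$
in \rf{UE}. The part linear in $E$ adds $\frac14\als r^2gE_n\cdot\dot X$
to the Hamiltonian, with the dot acting covariantly on the charges. By (b)
it does not affect $U$ at order $\als$. In the singlet-octet vertex it is
equivalent to $-3\dot W$, so by \rf{VA2} it adds $-N^2\als^2/16$ to $V_A$.
Both \rf{VA}, including the constant $5/3$, and \rf{U} are unchanged.

{\it Thermal gluons.} Let the background be a gas of free transverse gluons
at temperature $\Theta$, so that
$\lan E^2\ran=\lan H^2\ran=\mathcal E=(N^2-1)\pi^2\Theta^4/15$.
Averaging the one-gluon exchange over this gas should give the $\Theta^4$
term of the singlet free energy. Eqs.~\rf{UH} and \rf{UE} contribute
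$(\frac1{18}-\frac1{144})\als r^3g^2\mathcal E$. The string is now not
unity. Its second-order term and its product with the correction in
\rf{lin} give
\be
\frac{\als g^2}{4r}\left\lan(r_iB_i)^2
\left[1-\frac{(\vk\vr)^2}{12}+\frac{k^2r^2}{6}\right]\right\ran .
\ee
Since $\lan(r_iB_i)^2k^2\ran=r^2\mathcal E/3$ and
$\lan(r_iB_i)^2(\vk\vr)^2\ran=r^4\mathcal E/15$, the total $\Theta^4$
term is
\be
\left(\frac1{18}-\frac1{144}-\frac1{720}+\frac1{72}\right)
\als r^3g^2\mathcal E
=\frac{22}{675}\,NC_F\,\als^2\,(\pi r\Theta)^3\,\Theta ,
\ee
where $C_F=(N^2-1)/2N$. This coincides with the result obtained from the
thermal gluon self-energy, see Eq.~(43) of \cite{BBPV}, where the exchange
enters the free energy as $-C_F\Theta D_I$. The comparison tests \rf{W},
\rf{UH} and \rf{UE} together.

\medskip
6. We turn to the consequences for the potential.

{\it Resummed logarithms.} The singlet potential obeys \cite{PS},
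\cite{BGSV2}
\be
\mu\frac{dV_s}{d\mu}=-\frac{2C_F\als}{3\pi}\,[1+O(\als)]\,V_A^2\,r^2\Delta^3 .
\lb{RGs}
\ee
Put $\alpha_r=\als(1/r)$ and $\alpha_\mu=\als(\mu)$. With
$d\als/d\ln\mu=-\beta_0\als^2/2\pi$, Eq.~\rf{RG} gives
\be
V_A^2(r,\mu)=1+\frac{\pi N^2}{3\beta_0}\,(\alpha_\mu-\alpha_r)+O(\als^2).
\ee
This correction is of the same order as the $O(\als)$ term in the bracket
of \rf{RGs}, which is kept at N$^3$LL. Integrating \rf{RGs}, we find that
the N$^3$LL potential, Eq.~(21) of \cite{BGSV2}, must be supplemented by
\be
\delta V_s=\frac{4\pi C_FN^2}{9\beta_0^2}\,r^2\Delta^3
\left(\alpha_\mu-\alpha_r-\alpha_r\ln\frac{\alpha_\mu}{\alpha_r}\right).
\lb{N3LL}
\ee
This holds for any number of massless flavours. The term is numerically
small: for $N=3$ its expansion begins with $9\als^6\ln^2(\mu r)/4\pi r$.

{\it Logarithms of order $\als^6$.} From here on $N=3$ and there are no
light quarks, so that $\beta_0=11$. For $\Delta T_g\gg1$ the correlator is
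given by its short distance expansion. With $L_t=\ln(\mu te^{\gamma_E}/2)$,
the result of \cite{BCK1}, \cite{BCK2} reads
\be
\begin{split}
\Pi(t)={}&-\frac{128\,\ab}{t^4}\left[1+\ab\,(F_1+22L_t)
+\ab^2(F_2+F_{21}L_t+484L_t^2)\right]\\
&+\frac{C(t)}{12}\lan g^2F^2\ran+\dots,
\end{split}
\lb{Pi}
\ee
\be
F_1=\frac{28}3+4\pi^2,\qquad
F_2=\frac{9011}{18}+\frac{175}{3}\pi^2-1026\zeta_3,\qquad
F_{21}=\frac{1844}{3}+200\pi^2 .
\ee
These are Eqs.~(5.5), (5.6) of \cite{BCK2}, multiplied by the factor
$1-\frac{12}{11}\pi^2\ab+\frac1{121}(524\pi^2-126\pi^4)\ab^2$. The factor
follows from their Eqs.~(4.2), (5.3) with $\gamma=2\gamma_{\parallel\perp}$
and converts the scale invariant correlator to the $\overline{\rm MS}$ one.
We also need the two-loop splitting, see \cite{2loop} and Eqs.~(6)--(9) of
\cite{BGSV2}. At $\mu=e^{-\gamma_E}/r$ it is
\be
\begin{gathered}
\Delta=\frac{3\als}{2r}\,(1+d_1\ab+d_2\ab^2),\\
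d_1=\frac{31}3,\qquad
d_2=\frac{4343}{18}+\frac{193}{3}\pi^2-\frac54\pi^4+66\zeta_3 .
\end{gathered}
\lb{Delta}
\ee

With this choice of $\mu$ the potential $V_s$ is a power series in $\als$.
All logarithms of $\als$ then come from the background terms which are not
polynomial in $\Delta$. A background graph of multipole order $p$, with
$\ell$ loops and a factor $\als^k$ from the vertices, is of order
$\als^{k+\ell}r^p\Delta^{p+1}\sim\als^{k+\ell+p+1}/r$. The perturbative
value of $\lan U\ran$ is scaleless. Through order $\als^6$ we therefore
need $p=2$ with $k+\ell\le3$, and $p=4$ with $k=0$, $\ell=1$.

For $p=2$ we insert \rf{Pi} into \rf{V} and use
\be
\int_0^\infty\frac{dt}{t^4}\,e^{-\Delta t+zL_t}
=\left(\frac{\mu e^{\gamma_E}}2\right)^{z}\Gamma(z-3)\,\Delta^{3-z}
=-\frac{\Delta^3}{6z}\,e^{z\lambda+\kappa z^2/2+O(z^3)},
\ee
where $\lambda=\ln(\mu/2\Delta)+11/6$ and $\kappa=\pi^2/6+49/36$. Any other
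regularization of the region $t\to0$ changes only terms polynomial in
$\Delta$. Up to such terms, the integrals with $1$, $L_t$ and $L_t^2$ equal
$-\Delta^3/6$ times $\lambda$, $\lambda^2/2$ and
$\lambda^3/3+\kappa\lambda$.

For $p=4$ one transverse gluon is exchanged between two vertices \rf{tree}.
Relative to the dipole limit the squared vertex is $1-(\vk\vr)^2/12$. Its
angular average with the polarization weight $1-(\vk\vn)^2/k^2$ is
$1-k^2r^2/60$. The logarithm in $\int dk\,k^3/(k+\Delta)$ is determined by
the residue at $k=-\Delta$, so the leading term is multiplied by
$1-r^2\Delta^2/60$. Altogether,
\be
\begin{split}
V_{\log}=\frac{32}{9}\,\ab\,r^2\Delta^3\Big\{&
\Big(V_A^2-\frac{r^2\Delta^2}{60}\Big)\lambda+\ab\,(F_1\lambda+11\lambda^2)\\
&+\ab^2\Big[F_2\lambda+\frac{F_{21}}2\lambda^2
+484\Big(\frac{\lambda^3}3+\kappa\lambda\Big)\Big]\Big\}.
\end{split}
\ee

By \rf{VA} and \rf{Delta}, the first bracket equals
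$1+\frac{197}{5}\pi^2\ab^2$. Also $\lambda=\lambda_0-d_1\ab+O(\ab^2)$,
where $\lambda_0=11/6-\gamma_E-\ln3\als$. Up to a power series in
$\als=\als(e^{-\gamma_E}/r)$, the perturbative static energy through order
$\als^6$ is thus
\be
\begin{split}
V_{\log}=\frac{3\als^4}{\pi r}\Big\{\lambda_0
&+\ab\Big[11\lambda_0^2+\Big(\frac{121}3+4\pi^2\Big)\lambda_0\Big]\\
&+\ab^2\Big[\frac{484}3\lambda_0^3
+\Big(\frac{1945}3+100\pi^2\Big)\lambda_0^2+K\lambda_0\Big]\Big\},
\end{split}
\lb{logs}
\ee
\be
\begin{split}
K&=F_2+484\kappa+(3F_1-22)\,d_1+3(d_2+d_1^2)+\frac{197}{5}\pi^2\\
&=\frac{20390}{9}+\frac{2477}{5}\pi^2-\frac{15}{4}\pi^4-828\zeta_3
\approx5794 .
\end{split}
\ee
The terms of order $\als^4$ and $\als^5$ agree with \cite{BGSV1}. At order
$\als^6$, the resummation of \cite{BGSV2} gives $88\pi^2$ in place of
$100\pi^2$, and the difference is exactly \rf{N3LL}. The coefficient $K$
lies beyond N$^3$LL accuracy. The nonlogarithmic constants of orders
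$\als^5$ and $\als^6$ are not determined here.

{\it Gluon condensate.} According to \cite{BCK2}, the coefficient in
\rf{Pi} is
\be
C=1+\frac{21}2\,\ab
+\Big(\frac{1321}4+61\pi^2-144\zeta_3+{\rm const}\cdot L_t\Big)\ab^2 .
\ee
The term with $L_t$ integrates to zero in \rf{V} if $\mu=2\Delta$. The
cubic term \rf{Vint} is $-\frac{33}{16}\als^2$ times the leading condensate
term, and so is of the same order as the correction to $V_A^2$. The fourth
multipole order yields $\lan g^2F^2\ran$ only through a background loop,
which is a relative correction $\als r^2\Delta^2=O(\als^3)$. For
$\Delta T_g\gg1$ we obtain
\be
\begin{split}
V_{\rm cond}=\frac{r^2\lan g^2F^2\ran}{72\,\Delta}\Big\{1&+\frac{21}2\,\ab
+\Big(\frac{1321}4+61\pi^2-144\zeta_3\Big)\ab^2\\
&+\Big[\frac7{16}-\frac32\ln(3\als e^{\gamma_E})\Big]\als^2+\dots\Big\},
\end{split}
\lb{cond}
\ee
where the coupling and the condensate are taken at $\mu=2\Delta$. The
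prefactor is the static limit of the Voloshin--Leutwyler correction
\cite{VL}. The first line is due to \cite{BCK2}, and the second line
completes the next-to-next-to-leading order.

{\it The linear term.} The graph kept in \cite{BK}, \cite{Sim} corresponds
to \rf{UE} with $G^T_{3,ij}$ replaced by $\delta_{ij}G_3$. Its valence part
is therefore $-\frac1{48}\als r^3\lan g^2F^2\ran$, which is cubic and not
linear. The reason is that the induced mass squared of \cite{Sim} falls as
$1/k^2$ for $kT_g\gg1$, so it cannot be held constant at $r\ll T_g$. For
orientation take $\lan\als F^2/\pi\ran=0.012$ GeV$^4$, $\als=0.3$ and
$r=0.1$ fm. Then \rf{Vint} is about $-0.4$ MeV, while
$\sigma r\approx100$ MeV. The linear term fitted in \cite{BK} thus cannot
be attributed to this interference, in line with \cite{ren}.

\medskip
7. To conclude, we list the properties of the short distance potential
established above.
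\begin{itemize}
\item
Through order $r^3$ the potential is given by \rf{V}. At $r\ll T_g$ the
interference modifies the quadratic term and produces a cubic one.
\item
The dipole coupling at order $\als^2$ is given by \rf{VA}. Its anomalous
dimension does not vanish, and it cancels that of the chromoelectric
correlator.
\item
The cubic term is local. At leading order it equals
$-\frac{11}{576}\als r^3\lan g^2F^2\ran$ for any number of colours.
\item
The N$^3$LL potential contains the additional term \rf{N3LL}.
\item
In quenched QCD the logarithms of the coupling are given through order
$\als^6$ by \rf{logs}. The gluon condensate term is given through relative
order $\als^2$ by \rf{cond}.
\end{itemize}

\end{document}
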